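# The linear capacity of PIR through wiretap channel II, and when the Banawan–Ulukus bound is tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banawan and Ulukus gave upper and lower bounds on the capacity of private information retrieval (PIR) through wiretap channel II, and showed that they agree for two and three messages. We determine the capacity of linear schemes for every number of messages, every number of servers and every eavesdropping vector. For arbitrary schemes, we decide whether their upper bound is the capacity: for every eavesdropping vector when there are four messages, and for almost every one in general. Both of their bounds are strictly improved, already for four messages.

## 1. Model and previous results

Each of $N\ge2$ servers stores $M\ge2$ independent uniform messages $W=(W_1,\dots,W_M)$, with $W_i\in\mathbb F^L$. As in [1], the finite field $\mathbb F$ may be as large as needed. Logarithms are to base $|\mathbb F|$.

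To retrieve $W_a$, the user sends queries $Q^a=(Q_n^a)_n$ that are independent of $W$. Server $n$ returns $A_n^a\in\mathbb F^{t_n}$, a function of its query, of $W$, and of its own independent private randomness. There are three requirements.

- **Privacy:** the law of $Q_n^a$ does not depend on $a$.
- **Secrecy:** the queries, together with any $\lfloor\mu_nt_n\rfloor$ positions of each answer $A_n^a$, are independent of $W$.
- **Reliability:** $H(W_a\mid A^a,Q^a)\le\varepsilon L$.

The capacity $C$ is the supremum of the limits of $L/\sum_nt_n$ along sequences of schemes with $L\to\infty$ and $\varepsilon\to0$.

A scheme is *linear* if, for each query, the answer is a linear function of $W$ and a uniform private key vector. The query distribution is unrestricted. Let $C_{\rm lin}$ be the capacity of linear schemes.

Assume $0\le\mu_1\le\dots\le\mu_N<1$, and put
$$w_n=\frac1{1-\mu_n},\qquad S_\nu=w_1+\dots+w_\nu .$$

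Sun and Jafar [4] determined the capacity for $\mu=0$. Banawan and Ulukus [1] proved $R_{\rm BU}\le C\le\bar C$. Here $R_{\rm BU}$ is the best rate among $\binom{M+N-1}{M}$ explicit linear schemes, and
$$\bar C=\max_{\tau}\ \min_{n_1,\dots,n_{M-1}\in[N]}\frac{\sum_{i=0}^{M-1}(n_1\cdots n_i)^{-1}\sum_{n>n_i}(1-\mu_n)\tau_n}{\sum_{i=0}^{M-1}(n_1\cdots n_i)^{-1}},\tag{1}$$
where $\tau$ ranges over probability vectors and $n_0=0$. They showed that these bounds coincide for $M\le3$, and exhibited a gap for $M=4$, $N=2$. The corresponding bounds for asymmetric traffic [2] and noisy links [3] have the same form. To my knowledge, neither bound has been improved since.

## 2. New results

Let $\lambda^*$ be the minimum of $\sum_{n,j}w_nz_{n,j}$ over nonnegative arrays $(z_{n,j})_{n\in[N],\,j\in[M]}$ satisfying
$$\sum_{n,j}jz_{n,j}=M,\qquad \sum_{j=1}^k j\Big[(M-j)\sum_{m\ne n}z_{m,j}-(j+1)z_{n,j+1}\Big]\ge0\tag{2}$$
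for all $n\in[N]$ and $1\le k<M$.

**Theorem 1 (linear capacity).** *For all $M,N,\mu$,*
$$C\ \ge\ C_{\rm lin}=1/\lambda^*.$$
*Moreover, $\lambda^*$ is the largest $\lambda$ for which the recursion $p_{n,M}=0$,*
$$p_{n,j-1}=\max\Big\{\frac{j-1}{j}\,p_{n,j},\ \ \lambda-\frac{Mw_n}{j}+\frac{M-j}{j}\sum_{m\ne n}p_{m,j}\Big\}\qquad(j=M,\dots,1)\tag{3}$$
*ends with $p_{n,0}=0$ for every $n$.*

Next define levels by $\sigma_0=0$, $\sigma_1=w_1$, and
$$\sum_n(\sigma_m-w_n)^+=\sigma_{m-1}\qquad(2\le m\le M).$$
By induction they increase strictly. Let $\mathcal G$ be the open interval $(\sigma_2,\sigma_{M-1})$.

**Theorem 2 (arbitrary schemes).** *We have $\bar C=1/\sigma_M$, and the following hold.*

*(a) If no $w_n$ lies in $\mathcal G$, then $C=C_{\rm lin}=1/\sigma_M$.*

*(b) If some $w_n$ lies in $\mathcal G\setminus\{\sigma_m:3\le m\le M-2\}$, then $C<\bar C$.*

*(c) In case (a), suppose also that $M\ge4$, $w_2<\sigma_2$, and some $w_n\in(\sigma_{M-1},\sigma_M)$. Then $C>R_{\rm BU}$.*

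*Cases (a) and (b) cover every $\mu$ when $M\le4$, and almost every $\mu$ in general. For every $M\ge4$, the set of $\mu$ in (b) has nonempty interior, and so does the set in (c) when $N\ge3$.*

For $M\le3$ the interval $\mathcal G$ is empty, so (a) contains the capacity theorem of [1]. Part (b) follows from a new family of explicit converse inequalities, Proposition 7. The smallest examples are as follows.

| Parameters | Bounds of [1] | This paper |
|---|---|---|
| $M=4$, $\mu=(0,0,\frac49)$ | $\frac{55}{102}\le C\le\frac{20}{37}$ | $C=\frac{20}{37}$ |
| $M=4$, $\mu=(0,\frac{17}{30})$ | $\frac{52}{157}\le C\le\frac{52}{155}$ | $C_{\rm lin}=\frac{52}{157}$ and $C\le\frac{52}{156}$ |

**What remains open.** When some $w_n\in\mathcal G$, I do not prove that $C=C_{\rm lin}$. For $M\ge5$, I also do not decide whether $C=\bar C$ on the null set missed by (a) and (b).

## 3. The scheme

The scheme uses the exchange of side information from [4], random invertible precoding as in [5], and the MDS masking of [1, 6]. In [1, 2], longer side-information sums are assembled only from single symbols. The new step, Lemma 3, assembles them without loss from sums of any length.

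Let $\mathcal E_i$ be the space of linear forms in $W_i$. Put $\mathcal E=\bigoplus_i\mathcal E_i$, with projections $\pi_i$. The *support* of $u\in\mathcal E$ is $\{i:\pi_iu\ne0\}$. A family of forms is *clean* if, for each $i$, its nonzero $\pi_i$-components are linearly independent.

**Lemma 3 (merging).** *Let $|T|=j+1\ge2$. Suppose a clean family contains, for each $i\in T$, a form $u_i$ with support $T\setminus\{i\}$. These $j+1$ forms can be replaced by $j$ linear combinations of them, each with support $T$, so that the family stays clean.*

*Proof.* Take a basis of $\{\sum_i\gamma_iu_i:\sum_i\gamma_i=0\}$. Fix $b\in T$. If $\pi_b\sum_i\gamma_iu_i=0$, cleanness gives $\gamma_i=0$ for $i\ne b$, and hence also $\gamma_b=0$. So this space has dimension $j$, and $\pi_b$ is injective on it. The new components lie in the span of those they replace, so the family stays clean. ∎

Take a rational optimal solution of (2), and put $x_{n,j}=Lz_{n,j}/\binom Mj$. Choose $L$ so divisible that all counts below are integers. Then (2) reads
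$$\sum_{n,j}\binom{M-1}{j-1}x_{n,j}=L,\qquad \sum_{j=1}^kj\binom{M-1}{j}\Big(\sum_{m\ne n}x_{m,j}-x_{n,j+1}\Big)\ge0.\tag{4}$$
To retrieve $W_a$, proceed as follows.

**Step 1: side information.** For each server $m$ and each nonempty $U\subseteq[M]\setminus\{a\}$, request $x_{m,|U|}$ sums with support $U$, always using fresh symbols. This uses $\sum_{m,j}\binom{M-2}{j-1}x_{m,j}\le L$ symbols of each undesired message.

**Step 2: merging.** Separately for each server $n$, start from the clean family requested from the *other* servers in Step 1. For $j=1,\dots,M-1$, reserve $x_{n,j+1}$ forms on each $j$-subset of $[M]\setminus\{a\}$. If $j<M-1$, divide the remaining forms on each $j$-subset equally among its $M-1-j$ supersets of size $j+1$, and apply Lemma 3.

Merging preserves the sum of the support sizes. Hence the number $\ell_k$ of forms left on each $k$-subset after reservation is such that $k\binom{M-1}{k}\ell_k$ equals the second sum in (4). Thus $\ell_k\ge0$, and every reservation is possible.

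**Step 3: desired symbols.** Add a fresh symbol of $W_a$ to each form reserved for server $n$. Request these forms from server $n$, together with $x_{n,1}$ fresh single symbols of $W_a$.

Every reserved form is a combination of forms downloaded in Step 1. By (4), the user therefore recovers all $L$ symbols of $W_a$.

**Step 4: privacy.** The request to server $n$ is a clean family with $x_{n,|U|}$ forms on *every* nonempty $U\subseteq[M]$. List the forms by support, and apply one secret uniform element of $\prod_i\mathrm{GL}(\mathcal E_i)$ to all requests. This preserves decodability. The group acts transitively on ordered clean families with a given list of supports. So each query is uniform on a set that does not depend on $a$.

**Step 5: secrecy.** Server $n$ has $r_n=L\sum_jz_{n,j}$ values to return. It pads them with zeros to length $t_n=\lceil w_nr_n\rceil$, and adds a uniform codeword of a $[t_n,t_n-r_n]$ MDS code. The padded positions reveal the codeword to the user. Since $t_n-r_n\ge\mu_nt_n$, the eavesdropper's symbols are uniform for every value of the messages and queries.

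Letting $L\to\infty$ proves $C_{\rm lin}\ge1/\lambda^*$.

**Example.** Write $a_i,b_i,c_i,d_i$ for the symbols of four messages. The following requests retrieve 12 symbols with downloads $(8,7,4)$.

- Server 1: $a_1,\ b_1,\ c_1,\ d_1,\ a_5+b_2+c_2,\ a_6+b_3+d_2,\ a_7+c_3+d_3,\ b_4+c_4+d_4$.
- Server 2: $a_2+b_1,\ a_3+c_1,\ a_4+d_1,\ b_2+c_2,\ b_3+d_2,\ c_3+d_3,\ a_8+b_4+c_4+d_4$.
- Server 3: $a_9+b_1+c_1+d_1,\ a_{10}+b_4+c_4+d_4,\ a_{11}+(b_2+c_2)-(c_3+d_3),\ a_{12}+(b_3+d_2)-(c_3+d_3)$.

With $w=(1,1,9/5)$, the rate is $20/37$.

### A family of feasible points

Let $1\le\nu\le\nu'\le N$. For $n\le\nu$, put $x_{n,1}=\mathbf 1_{n=1}$ and $x_{n,j+1}=\sum_{m\le\nu,\,m\ne n}x_{m,j}$. For $\nu<n\le\nu'$, put $x_{n,M}=\nu^{M-2}$. Set all other entries to zero.

Then $\sum_{n\le\nu}x_{n,j}=(\nu-1)^{j-1}$. Since $\sum_jj\binom{M-1}j(\nu-1)^{j-1}=(M-1)\nu^{M-2}$, condition (4) holds with $L=\nu'\nu^{M-2}$. By Pascal's rule, a server $n\le\nu$ returns
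$$x_{n,1}+\sum_{j=1}^{M-1}\binom{M-1}j(\nu-1)^{j-1}=x_{n,1}+\sum_{i=0}^{M-2}\nu^i$$
forms. Therefore
$$\lambda^*\le K(\nu,\nu'):=\frac{w_1+S_\nu\sum_{i=0}^{M-3}\nu^i+S_{\nu'}\nu^{M-2}}{\nu'\nu^{M-2}}.\tag{5}$$

## 4. The dual solution is concave

Give the inequalities in (2) multipliers $\beta_{n,k}\ge0$, and put $p_{n,j}=j\sum_{k\ge j}\beta_{n,k}$. The arrays so obtained are exactly those with $p_{n,0}=p_{n,M}=0$ and $p_{n,j}/j$ nonincreasing for $j\ge1$. By LP duality, $\lambda^*$ is the largest $\lambda$ for which such an array satisfies
$$j\lambda\le Mw_n+jp_{n,j-1}-(M-j)\sum_{m\ne n}p_{m,j}\qquad(n\in[N],\ j\in[M]).\tag{6}$$
By downward induction, any such array dominates the one produced by (3). Conversely, if (3) ends with zeros, it produces such an array. This proves the last assertion of Theorem 1.

From now on, $\lambda=\lambda^*$, the array $p$ is given by (3), and $P_j=\sum_np_{n,j}$.

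**Lemma 4.** *We have $P_{M-1}\le\lambda$, and there are $\alpha_{n,s}\ge0$ with*
$$p_{n,j}=\sum_{s=1}^{M-1}\alpha_{n,s}\min(j,s)\qquad(0\le j\le M-1).$$

*Proof.* Since $p_{n,M-1}=(\lambda-w_n)^+$, we have $P_{M-1}=\nu\lambda-S_\nu$ with $\nu=\#\{n:w_n<\lambda\}$. The first claim is clear if $\nu\le1$. Otherwise it follows from (5):
$$\lambda\le K(\nu,\nu)=\frac{S_\nu}{\nu-1}-\nu^{1-M}\Big(\frac{S_\nu}{\nu-1}-w_1\Big)\le\frac{S_\nu}{\nu-1}.$$

For $1\le j\le M-1$, put $d_{n,j}=p_{n,j}-p_{n,j-1}$ and $\Delta_j=\sum_nd_{n,j}$. The required coefficients are $\alpha_{n,M-1}=d_{n,M-1}$ and $\alpha_{n,j}=d_{n,j}-d_{n,j+1}$ for $j<M-1$. We must show that they are nonnegative. Define
$$B_{n,j}=M(p_{n,j}+w_n)-j\lambda-(M-j)P_j,$$
$$G_{n,j}=\lambda-P_j+(M-j+1)\Delta_j-(M-1)d_{n,j}.$$
Recursion (3) says that
$$jd_{n,j}=\min\{p_{n,j},B_{n,j}\}.\tag{7}$$
We prove by downward induction on $j$ that $\alpha_{n,j},d_{n,j},G_{n,j}\ge0$ for all $n$.

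*Base case, $j=M-1$.* Here $B_{n,j}=\lambda-P_j+M(w_n-\lambda)^+$ and $p_{n,j}=(\lambda-w_n)^+$. So (7) gives $0\le(M-1)d_{n,j}\le\lambda-P_j$, which yields all three claims.

*Step from $j+1$ to $j$.* Put $u=p_{n,j+1}-(j+1)d_{n,j+1}$ and $u'=B_{n,j+1}-(j+1)d_{n,j+1}$. By (7), $\min(u,u')=0$. Direct substitution gives
$$p_{n,j}-jd_{n,j+1}=u,\qquad B_{n,j}-jd_{n,j+1}=u'+G_{n,j+1}.$$
Hence $j\alpha_{n,j}=\min\{u,\,u'+G_{n,j+1}\}\in[0,G_{n,j+1}]$ for every $n$. In particular $d_{n,j}\ge0$. Finally,
$$G_{n,j}=G_{n,j+1}+2\Delta_{j+1}+(M-j+1)\sum_m\alpha_{m,j}-(M-1)\alpha_{n,j}\ \ge\ G_{n,j+1}-j\alpha_{n,j}\ \ge\ 0.\qquad∎$$

## 5. The converse for linear schemes

A subspace of $\mathcal E$ need not have a clean basis. We attach to every subspace a list of integer degrees that can play the role of support sizes.

### 5.1 Degrees of a subspace

Extending scalars changes no dimensions, so assume that $\mathbb F$ contains distinct elements $\theta_1,\dots,\theta_M$. For a subspace $V\subseteq\mathcal E$, let $V[y]$ be the module of polynomials with coefficients in $V$. Define
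$$\mathrm{ev}(v)=\big(\pi_iv(\theta_i)\big)_{i\in[M]},\qquad \mathcal K(V)=\{v\in V[y]:\mathrm{ev}(v)=0\}.$$

Every submodule of $V[y]$ has a *reduced basis* $(b_i)$, meaning that $\deg\sum_ig_ib_i=\max_i(\deg g_i+\deg b_i)$ for all polynomials $g_i$ (Forney [7]). Indeed, the submodule is free, and a basis of least total degree has independent leading coefficients.

The module $\mathcal K(V)$ contains $\prod_i(y-\theta_i)\cdot V$ and contains no nonzero constant. So its reduced basis $(b_i)$ has $\dim V$ elements, with degrees $j_i\in[M]$. Call these the *degrees of $V$*.

Let $\Phi_s(V)$ be the rank of $\mathrm{ev}$ on the polynomials in $V[y]$ of degree less than $s$. The kernel there has dimension $\sum_i(s-j_i)^+$, so
$$\Phi_s(V)=\sum_i\min(j_i,s).$$
By its definition as a rank, $\Phi_s$ is monotone under inclusion of subspaces.

For $k\ge0$, let $r_k(V)=\#\{i:j_i\le k\}$. Let $V^{(k)}$ be the intersection of $V[y]$ with the $\mathbb F(y)$-span of the elements of $\mathcal K(V)$ of degree at most $k$. This span is also the span of $\{b_i:j_i\le k\}$, so $V^{(k)}$ is a free module of rank $r_k(V)$.

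If $v\in V^{(k)}$ vanishes at $\theta_a$, then $v/(y-\theta_a)\in V^{(k)}$. Consequently the space of values $V^{(k)}(\theta_a)\subseteq V$ has dimension exactly $r_k(V)$. Put
$$\omega_{k,a}(V)=\dim\pi_a\big(V^{(k)}(\theta_a)\big),\qquad \pi_{-a}=\mathrm{id}-\pi_a .$$

**Lemma 5.**

*(i) $\sum_a\omega_{k,a}(V)\le\sum_{i:\,j_i\le k}j_i$.*

*(ii) $\Phi_s(\pi_{-a}V)\ge\Phi_s(V)-\omega_{s,a}(V)$.*

*(iii) If $T=V_1+\dots+V_N$ and $J=\pi_{-a}T$, then*
$$\dim J-r_k(J)\le\sum_n\big[\dim V_n-r_k(V_n)+\omega_{k,a}(V_n)\big]-\dim(T\cap\mathcal E_a).$$

*Proof.* (i) Take $s$ large. By Lagrange interpolation, $\mathrm{ev}$ maps the elements of $V^{(k)}$ of degree less than $s$ onto $\bigoplus_a\pi_a(V^{(k)}(\theta_a))$. A reduced basis of $V^{(k)}$ shows that the domain has dimension at most $s\,r_k(V)$. The module $V^{(k)}\cap\mathcal K(V)$ has basis $\{b_i:j_i\le k\}$, so the kernel has dimension $\sum_{j_i\le k}(s-j_i)$. Subtracting gives (i).

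(ii) The number $\Phi_s(\pi_{-a}V)$ is the rank of the map defining $\Phi_s(V)$ with its $a$-th component deleted. So the difference of the two ranks is the dimension of
$$\{\pi_av(\theta_a):\ v\in V[y],\ \deg v<s,\ \pi_iv(\theta_i)=0\text{ for all }i\ne a\}.$$
For such a $v$, the polynomial $(y-\theta_a)v$ lies in $\mathcal K(V)$ and has degree at most $s$. Thus $v\in V^{(s)}$, which gives (ii).

(iii) Put $T'=\sum_nV_n^{(k)}(\theta_a)$. The map $\pi_{-a}$ sends $\mathcal K(V_n)$ into $\mathcal K(J)$ without raising degrees. So it sends $V_n^{(k)}$ into $J^{(k)}$, and $T'$ into $J^{(k)}(\theta_a)$. Since $T'\cap\mathcal E_a\subseteq\pi_aT'$,
$$r_k(J)\ge\dim T'-\dim(T'\cap\mathcal E_a)\ge\dim T'-\sum_n\omega_{k,a}(V_n).$$
Now use $\dim J=\dim T-\dim(T\cap\mathcal E_a)$ and $\dim T-\dim T'\le\sum_n[\dim V_n-r_k(V_n)]$. ∎

### 5.2 Completing the proof of Theorem 1

Consider a linear scheme. Given its query, let $V_n\subseteq\mathcal E$ consist of the linear combinations of server $n$'s answer symbols in which the key cancels. After an invertible change of coordinates, the answer consists of the values of a basis of $V_n$, some zeros, and symbols masked by independent uniform keys. Keys at different servers are independent. Hence, with $T=\sum_nV_n$, secrecy and reliability give
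$$\mathbb E\dim V_n=I(A_n^a;W\mid Q^a)\le t_n-\lfloor\mu_nt_n\rfloor\le t_n/w_n+1,\tag{8}$$
$$\mathbb E\dim(T\cap\mathcal E_a)=I(A^a;W_a\mid Q^a)\ge(1-\varepsilon)L .$$

Let $Lz_{n,j}$ now denote the expected number of degrees of $V_n$ equal to $j$, and put
$$\xi=\frac1M\sum_{n,j}jz_{n,j}-(1-\varepsilon).$$
Choose the desired index $a$ uniformly at random. By privacy, $V_n$ is independent of $a$. So Lemma 5(i) gives
$$\mathbb E\,\omega_{k,a}(V_n)\le\frac LM\sum_{j\le k}jz_{n,j}.\tag{9}$$
With $J=\pi_{-a}T$, Lemma 5(iii) then yields
$$\frac1L\,\mathbb E[\dim J-r_k(J)]\le\sum_m\sum_{j>k}\Big(1-\frac jM\Big)z_{m,j}+\xi .$$
Taking $k=M$ shows that $\xi\ge0$. Summing over $k=0,\dots,s-1$ gives
$$\frac1L\,\mathbb E\,\Phi_s(J)\le\sum_{m,j}\Big(1-\frac jM\Big)\min(j,s)\,z_{m,j}+s\xi .$$

On the other hand, $\pi_{-a}V_n\subseteq J$. Monotonicity, Lemma 5(ii) and (9) give
$$\frac1L\,\mathbb E\,\Phi_s(J)\ge\sum_j\Big[\min(j,s)-\frac jM\mathbf 1_{j\le s}\Big]z_{n,j}.$$
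Compare the last two displays, using $\min(j,s)-\mathbf 1_{j\le s}=\min(j-1,s)$. For every $n$ and $s$ we obtain
$$\sum_jj\min(j-1,s)\,z_{n,j}-\sum_{m\ne n}\sum_j(M-j)\min(j,s)\,z_{m,j}\le Ms\xi .$$
Multiply by $\alpha_{n,s}\ge0$ and sum over $n$ and $s$. By Lemma 4,
$$\sum_{n,j}z_{n,j}\Big[jp_{n,j-1}-(M-j)\sum_{m\ne n}p_{m,j}\Big]\le MP_{M-1}\xi\le M\lambda\xi .$$
By (6), the bracket is at least $j\lambda-Mw_n$. Substituting the definition of $\xi$ gives
$$\sum_{n,j}w_nz_{n,j}\ge(1-\varepsilon)\lambda .$$
By (8), it follows that $\sum_nt_n\ge(1-\varepsilon)\lambda L-S_N$. Hence $C_{\rm lin}\le1/\lambda^*$. ∎

**Remark.** The lower bound on $\sum_nw_n\,\mathbb E\dim V_n$ holds for all positive weights. So the argument also solves the asymmetric-traffic problem of [2] for linear schemes. Normalized downloads $(D_n)$ are achievable exactly when $D_n\ge\sum_jz_{n,j}$ for some nonnegative $z$ satisfying (2).

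## 6. A stronger converse for arbitrary schemes

### 6.1 Profiles

Write $W_{-U}$ for the messages outside $U$. For any scheme, define
$$f_n(i)=\operatorname*{avg}_{|U|=i}\frac{I(A_n^a;W\mid W_{-U},Q^a)}L,\qquad h(i)=\operatorname*{avg}_{|U|=i,\ a\notin U}\frac{I(A^a;W\mid W_{-U},Q^a)}L,$$
and put $D_n=f_n(M)$. Here $h$ is defined for $0\le i<M$, and $h(0)=0$. By privacy, $f_n$ does not depend on $a$.

Given schemes whose rates tend to $R>0$, pass to a subsequence along which these bounded quantities converge. Call the limit a *profile of rate $R$*.

For $a\notin U$, the chain rule and reliability give
$$I(A^a;W\mid W_{-(U\cup\{a\})},Q^a)=L+I(A^a;W\mid W_{-U},Q^a)-o(L).\tag{10}$$
The answers are independent given $W$ and the queries. So their joint information about $W$ is a monotone submodular function of the set of answers. The inequalities in (8) do not use linearity. Every profile therefore satisfies
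$$f_n(i)\le D_n,\quad f_n(i)\le h(i)\ \ (i<M),\quad \sum_nf_n(i)\ge1+h(i-1),\quad \sum_nw_nD_n\le\frac1R.\tag{11}$$
These are the ingredients of the converses in [1, 2, 4].

### 6.2 The new inequalities

We use a non-Shannon inequality of Matúš [9], whose case $r=1$ is due to Zhang and Yeung [8]; see also [10]. For completeness we give a proof by the copy method of [8]. Tian [11] earlier used a related method to bound storage costs in PIR.

**Lemma 6 (Matúš).** *Let $X,Y,F,F'$ be finite random variables with $F,F'$ independent. Put $\delta=I(X;Y|F)+I(F;Y|X)$. For every integer $r\ge1$,*
$$I(X;Y)\le I(X;Y|F)+I(X;Y|F')+\frac1rI(X;F|Y)+\frac{r+1}2\,\delta .$$

*Proof.* Conditionally on $(X,F)$, let $Y_1,Y_2,\dots$ be independent copies of $Y$, independent also of $(Y,F')$. Put $Z_i=(Y_1,\dots,Y_i)$. Since conditioning reduces entropy,
$$I(X;Y_{i+1}|F,Z_i)\le I(X;Y|F),\qquad I(F;Y_{i+1}|X,Z_i)\le I(F;Y|X).$$
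Hence $I(Z_i;X|F)+I(Z_i;F|X)\le i\delta$. The chain rule and the Markov chain $Z_i-(X,F)-(Y,F')$ give
$$\begin{aligned}
I(X;Y)&\le I(X;Y|Z_i)+I(Z_i;Y|F')+I(Z_i;F'),\\
I(Z_i;Y|F')&\le I(X;Y|F')+I(Z_i;Y|X,F')\le I(X;Y|F')+I(Z_i;F|X),\\
I(Z_i;F')&\le I(F;F')+I(Z_i;F'|F)\le I(Z_i;X|F).
\end{aligned}$$
Thus $I(X;Y)\le I(X;Y_{i+1}|Z_i)+I(X;Y|F')+i\delta$. Average this over $i=1,\dots,r$, using
$$\sum_{i=1}^rI(X;Y_{i+1}|Z_i)=I(X;Y_2,\dots,Y_{r+1}|Y_1)\le I(X;F|Y)+rI(X;Y|F).\qquad∎$$

**Proposition 7.** *Fix a profile, a server $n$, and $2\le k\le M-2$. Put*
$$v=h(k)-f_n(k),\qquad e=\sum_mf_m(k)-1-h(k-1),$$
$$g=f_n(k+1)-f_n(k),\qquad \kappa=2h(k)-h(k-1)-h(k+1).$$
*Then, for every integer $r\ge1$,*
$$h(k+1)-f_n(k+1)\le3v+2e+\frac{v+\kappa}r+\frac{r+1}2\,(2v+2e+g).\tag{12}$$

*Proof.* Choose uniformly a $k$-set $U$, distinct $b,c\in U$, and distinct $a,d\notin U$.

By privacy, retrievals of $W_a$ and $W_d$ can be coupled so that server $n$ receives the same query and returns the same answer $A_n$. To do so, draw its query first, and then draw the two remaining query tuples conditionally independently. Give all other answers independent private randomness. Put
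$$X=(A_m^a)_{m\ne n},\qquad Y=(A_m^d)_{m\in[N]},$$
so that $Y$ includes $A_n$.

Below, every information quantity is conditioned on all queries and on $W_{-(U\cup\{a\})}$. It is also averaged over the choices above, divided by $L$, and taken in a subsequential limit.

For a set $Z$ of answers, write $\rho(Z)=I(Z;W)$ and $\rho_i(Z)=I(Z;W|W_i)$. The $2N-1$ answers are conditionally independent given $W$. So $\rho$ and $\rho_i$ are monotone and submodular, and $I(X;Y)=\rho(X)+\rho(Y)-\rho(X,Y)$. The same identity holds given $W_i$.

The definitions and (10) give
$$\rho(Y)=h(k+1),\qquad \rho_a(Y)=\rho_b(Y)=\rho_a(X,A_n)=h(k),$$
$$\rho(X,A_n)=1+h(k),\qquad \rho_b(X,A_n)=1+h(k-1).$$
Also $\rho(A_n)=f_n(k+1)$ and $\rho_a(A_n)=f_n(k)$. Therefore
$$\begin{aligned}
\rho(X)&\ge1+h(k)-f_n(k+1),\\
\rho_b(X)&\le\textstyle\sum_{m\ne n}f_m(k)=1+h(k-1)+e-f_n(k),\\
\rho(X,Y)&\le1+\rho_a(X,A_n)+\rho_a(Y)-\rho_a(A_n)=1+h(k)+v,\\
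\rho_b(X,Y)&\ge1+h(k-1).
\end{aligned}$$
Using also $I(W_b;Z)=\rho(Z)-\rho_b(Z)$, we get
$$\begin{aligned}
I(X;Y)&\ge h(k+1)-f_n(k+1)-v, & I(X;Y|W_b)&\le v+e,\\
I(W_b;Y|X)&\le v+e+g, & I(X;W_b|Y)&\le v+\kappa .
\end{aligned}$$
By symmetry, $I(X;Y|W_c)\le v+e$. Apply Lemma 6 with $F=W_b$ and $F'=W_c$ for each value of the conditioning variables, and average. This gives (12). ∎

**Example.** Let $M=4$ and $N=2$. With $n=k=2$ and $r=1$, inequality (12) reads
$$4+5h(1)+2h(3)+3f_2(2)\le8h(2)+4f_1(2)+2f_2(3).$$
By (11), $f_2(2)\ge1+h(1)-f_1(2)$, $f_1(2)\le h(2)$, $h(1)\ge\frac12$ and $f_2(3)\le D_2$. Hence $11+2h(3)\le15h(2)+2D_2$. Also $h(2)\le h(3)+D_2-1$ and $h(3)\le D_1+D_2-1$, so
$$13D_1+30D_2\ge39 .$$
For $w=(1,30/13)$ this gives $C\le1/3$, whereas $\sigma_4=155/52$. Here $K(2,2)=157/52$, and (3) ends with zeros at this value, so $C_{\rm lin}=52/157$. This is the second row of the table.

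## 7. Proof of Theorem 2

For $1\le m\le M$, put
$$\gamma_m=\sigma_m-\sigma_{m-1},\qquad u_{n,m}=(\sigma_m-w_n)^+-(\sigma_{m-1}-w_n)^+\in[0,\gamma_m],$$
and let $\gamma_0=0$. Then $u_{n,m}$ is nonincreasing in $n$, we have $u_{1,m}=\gamma_m$ for $m\ge2$, and
$$\sum_nu_{n,m}=\gamma_{m-1},\qquad \sum_m(\gamma_m-u_{n,m})=\min(\sigma_M,w_n)\le w_n.\tag{13}$$
Terms with coefficient $\gamma_0$ are omitted below.

### The value of $\bar C$

For $D\in\mathbb R_{\ge0}^N$, define $\eta_0=0$ and
$$\eta_i=\max_{\nu\in[N]}\frac{1+\eta_{i-1}-\sum_{n>\nu}D_n}{\nu}.$$
Substitute $D_n=(1-\mu_n)\tau_n/R$ in (1) and unroll this recursion. We find that $1/\bar C$ is the minimum of $\sum_nw_nD_n$ subject to $\sum_nD_n\ge1+\eta_{M-1}$.

Every feasible $D$ satisfies
$$\gamma_m(1+\eta_{M-m})\le\gamma_{m-1}\eta_{M-m+1}+\sum_n(\gamma_m-u_{n,m})D_n.\tag{14}$$
For $m=1$ this is the constraint itself. For $m\ge2$, multiply $1+\eta_{M-m}\le\nu\eta_{M-m+1}+\sum_{n>\nu}D_n$ by $u_{\nu,m}-u_{\nu+1,m}\ge0$, where $u_{N+1,m}=0$, and sum over $\nu$.

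Summing (14) over $m$ cancels the $\eta$ terms. By (13), this leaves $\sigma_M\le\sum_nw_nD_n$.

For the reverse inequality, let $\nu_i=\#\{n:w_n\le\sigma_{M+1-i}\}$ for $i\in[M]$. This sequence is positive and nonincreasing. Put
$$\delta_i=(\nu_1\cdots\nu_i)^{-1},\qquad \bar\eta_i=\delta_1+\dots+\delta_i,\qquad D_n=\sum_{i:\,\nu_i\ge n}\delta_i .$$
Then $\sum_n\min(D_n,\bar\eta_i)=\sum_{l\le i}\nu_l\delta_l=1+\bar\eta_{i-1}$. By induction $\eta_i\le\bar\eta_i$, so $D$ is feasible. Since $S_{\nu_i}=\nu_i\sigma_{M+1-i}-\sigma_{M-i}$, its cost $\sum_iS_{\nu_i}\delta_i$ telescopes to $\sigma_M$. Thus $\bar C=1/\sigma_M$.

### Profiles that attain $\bar C$

For any profile and $i=M+1-m$, (11) and (13) give
$$\gamma_m\big(1+h(i-1)\big)\le\gamma_m\sum_nf_n(i)\le\gamma_{m-1}h(i)+\sum_n(\gamma_m-u_{n,m})D_n .$$
Summing over $m$ gives $\sigma_M\le\sum_nw_nD_n\le1/R$.

If $R=\bar C$, every inequality used with a positive coefficient is tight. Hence
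$$\begin{gathered}\sum_nf_n(i)=1+h(i-1),\\ f_n(i)=h(i)\ \text{ if }w_n<\sigma_{M+1-i},\qquad f_n(i)=D_n\ \text{ if }w_n>\sigma_{M-i}.\end{gathered}\tag{15}$$
Each server meets at least one of the last two conditions. So $\sum_n\min(h(i),D_n)=1+h(i-1)$ for $1\le i<M$. Starting from $h(0)=0$, induction gives
$$h(0)<h(1)<\dots<h(M-1).\tag{16}$$

### Part (a)

Let $\nu=\#\{n:w_n\le\sigma_2\}$ and $\nu'=\#\{n:w_n\le\sigma_M\}$. As no weight lies in $\mathcal G$,
$$\nu\sigma_m=S_\nu+\sigma_{m-1}\quad(2\le m<M),\qquad \nu'\sigma_M=S_{\nu'}+\sigma_{M-1}.$$
Unrolling gives $\sigma_M=K(\nu,\nu')$. By (5) and Theorem 1,
$$1/\sigma_M\le C_{\rm lin}\le C\le\bar C=1/\sigma_M .$$

### Part (b)

The hypothesis gives a server $n$ and $2\le k\le M-2$ with $\sigma_{M-k}<w_n<\sigma_{M-k+1}$. Suppose $C=\bar C$. A diagonal sequence of schemes then gives a profile of rate $\bar C$.

By (15), $f_n(k)=f_n(k+1)=h(k)=D_n$, and $v=e=g=0$ in Proposition 7. Thus $h(k+1)-h(k)\le\kappa/r$ for every $r$. This contradicts (16).

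### Part (c)

Each of the finitely many schemes in [1, §5.2] has the following properties before masking.

- Each server returns sums of message symbols, equally many on all supports of a given size. Distinct downloaded sums that avoid the desired message use disjoint symbols.
- The undesired part of an $M$-term sum is either one downloaded $(M-1)$-term sum or a sum of $M-1$ downloaded single symbols.
- If server 2 returns single symbols, it also returns two-term sums.

Suppose such a scheme has rate $\bar C$, and take $n$ with $\sigma_{M-1}<w_n<\sigma_M$. By (15), $D_n=f_n(1)=h(1)$.

The first equality says that server $n$ returns only $M$-term sums. The second says that these involve every undesired symbol used anywhere in the scheme. Since $M\ge4$, the first two properties now imply that the scheme has no two-term sums.

By the third property, every sum at server 2 has at least three terms. Hence $f_2(M-2)=f_2(M-1)=D_2$. But $w_2<\sigma_2$, so (15) gives $h(M-2)=h(M-1)$, contradicting (16). Therefore $R_{\rm BU}<\bar C=C$.

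### The parameter sets

If neither (a) nor (b) applies, then $w_n=\sigma_m$ for some $n$ and some $3\le m\le M-2$. This is impossible for $M\le4$. In general, deleting such a server leaves $\sigma_1,\dots,\sigma_m$ unchanged, so $w_n$ is a continuous function of the other weights. The exceptional set thus lies in finitely many graphs of continuous functions, and has measure zero.

Finally, let $M\ge4$.

- Case (b) holds at $w=(1,\frac52,3,\dots,3)$, where $\sigma_2=2$ and $\sigma_3=\frac{11}4$.
- For $N\ge3$, case (c) holds at $w=(1,1,w_3,3,\dots,3)$ whenever $2-2^{2-M}<w_3<2-2^{1-M}$. There $\sigma_m=2-2^{1-m}$ for $1\le m<M$, and $\sigma_M>w_3$.

All the relevant inequalities are strict, so they persist at nearby weights. ∎

## References

1. K. Banawan and S. Ulukus, *Private information retrieval through wiretap channel II: Privacy meets security*, arXiv:1801.06171.
2. K. Banawan and S. Ulukus, *Asymmetry hurts: Private information retrieval under asymmetric traffic constraints*, arXiv:1801.03079.
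3. K. Banawan and S. Ulukus, *Noisy private information retrieval: On separability of channel coding and information retrieval*, arXiv:1807.05997.
4. H. Sun and S. A. Jafar, *The capacity of private information retrieval*, arXiv:1602.09134.
5. H. Sun and S. A. Jafar, *The capacity of robust private information retrieval with colluding databases*, IEEE Trans. Inf. Theory 64 (2018).
6. L. H. Ozarow and A. D. Wyner, *Wire-tap channel II*, AT&T Bell Labs Tech. J. 63 (1984).
7. G. D. Forney, Jr., *Minimal bases of rational vector spaces, with applications to multivariable linear systems*, SIAM J. Control 13 (1975).
8. Z. Zhang and R. W. Yeung, *On characterization of entropy function via information inequalities*, IEEE Trans. Inf. Theory 44 (1998), 1440–1452.
9. F. Matúš, *Infinitely many information inequalities*, Proc. IEEE ISIT 2007, 41–44.
10. T. Kaced and A. Romashchenko, *Conditional information inequalities for entropic and almost entropic points*, arXiv:1207.5742.
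11. C. Tian, *On the storage cost of private information retrieval*, arXiv:1910.11973.
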